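# Recovering Individual Preferences in Dyadic Network Formation Models with Nontransferable Utilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks whether an undirected network formed by mutual consent reveals the preferences of each side. An individual's utility from a link is an unknown function of the pair's covariates plus an unknown function of the pair's latent types. Neither function need be symmetric or monotone, the types may have any dimension, and the two shocks have an unknown joint distribution. Under support and nondegeneracy conditions, and among analytic shock distributions, we show that one large network identifies both utilities and the shock distribution, up to normalization, *if and only if* the shocks are not of logit type. Without analyticity, the joint surplus and the utility gap are each identified up to normalization, provided the shock distribution nowhere solves an explicit Riccati equation. These results determine when a taste for similar partners can be distinguished from the assortativity created by mutual consent, a question posed by Gao, Li and Xu (2023). With scalar types and smooth primitives, least squares nearly attains the optimal rate whenever the average degree diverges.

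## 1 Introduction

This paper studies what a single undirected network reveals about individual preferences under *nontransferable utilities* (NTU). A friendship that exists shows that both individuals agreed to it. A friendship that does not exist does not show who refused. Yet the purpose of an NTU model is to let the two sides value a link differently, and many questions of welfare and policy depend on which side is reluctant.

Gao, Li and Xu (2023, GLX hereafter) study a semiparametric class of NTU models whose leading example is

$$D_{ij}=\mathbf 1\{w(X_i,X_j)'\beta+A_i\ge\epsilon_{ij}\}\cdot\mathbf 1\{w(X_j,X_i)'\beta+A_j\ge\epsilon_{ji}\}.\tag{1}$$

Their method of logical differencing cancels the fixed effects and identifies the direction of $\beta$. It does not recover the utilities. GLX also observe that (1) generates assortative linking on $A_i$ although nobody cares about a partner's type. They close by asking whether this effect of mutual consent can be told apart from an intrinsic preference for similar partners, and how antisymmetric covariates can be handled.

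To answer the first question, the model must contain both mechanisms. We therefore consider

$$D_{ij}=\mathbf 1\{V_{ij}\ge\epsilon_{ij}\}\cdot\mathbf 1\{V_{ji}\ge\epsilon_{ji}\},\qquad V_{ij}=u(X_i,X_j)+g(A_i,A_j),\tag{2}$$

where $u$, $g$, the space of latent types, and the distribution function $F$ of $(\epsilon_{ij},\epsilon_{ji})$ are all unknown.

Our main result is a dichotomy. Suppose that covariates can move the two utilities separately, and that latent types can too. Among analytic shock distributions, all of $(u,g,F)$ is identified up to location, scale and a global exchange of the two sides, unless

$$F(s,t)=H\big(e^{-\lambda s}+e^{-\lambda t}\big)\quad\text{for some }\lambda>0\text{ and some function }H.\tag{3}$$

Under (3), identification fails even if $F$ is known, and homophily, indifference and heterophily can generate the same network (Theorem 2). The family (3) contains independent Gumbel shocks and the nested logit.

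Three further results complete the picture.

- Without analyticity, the joint surplus and the utility gap are each identified up to normalization, outside an explicit exceptional class (Theorem 1).
- With symmetric covariates, the main case in GLX, intrinsic homophily is not identified if the shocks may be dependent. With independent analytic shocks it is identified exactly when they are not Gumbel (Theorem 3).
- With scalar types and average degree of order $m\to\infty$, surplus and gap can be estimated at a rate that approaches $m^{-1/2}$ as smoothness grows. No estimator can beat $m^{-1/2}$ (Theorem 4).

The key idea is to use *compensating variations*. A change in covariates can be offset by a change in latent types that restores both utilities. A second representation of the same network would supply a second family of such offsets. We solve the functional equation that offsets must satisfy, and show that a second family forces the marginal rate of substitution between the two sides to obey a Riccati equation. The only analytic distribution functions that obey it are those in (3).

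This paper contributes to the literature on dyadic link formation that follows Graham (2017). Under NTU, Li, Shi and Zheng (2026) obtain efficient inference with a known link function and symmetric covariates. Chen and Wu (2026) allow asymmetric covariates with independent logistic shocks. Marshall (2026) allows correlated normal shocks but no fixed effects. In single-index models, Gao (2020) identifies an unknown link under additive fixed effects, and Zeleneev (2026) identifies a nonparametric interaction of latent types under a known link. Model (2) adopts Zeleneev's separable specification for each side. To our knowledge, no earlier result recovers both sides' utilities when the shock distribution and the role of the latent types are both unknown.

The paper is also related to work on partial observability (Poirier, 1980) and on matching without transfers. Menzel (2015) and Ederer (2022) find that only a joint surplus is identified in large matching markets with extreme-value limits, and our negative result has a similar source. He, Sinha and Sun (2024) identify both sides through observed excluded shifters. We need no exclusion restriction, and much of the variation we use is latent. The special role of the logit recalls Chamberlain (2010), with the conclusion reversed.

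On the technical side, Theorem 1 is a two-index counterpart of identification in additive models with an unknown link (Horowitz, 2001). Kernels with extra symmetries, such as the inner product behind (3), appear in Mikhailichenko's (1972) classification of "physical structures". Our proofs do not rely on that classification.

Section 2 describes the model, Section 3 presents the results, and Section 4 concludes. The Appendix contains the proofs.

## 2 A Nonparametric Dyadic Network Formation Model

We observe $(X_i)_{i\le n}$ and $(D_{ij})_{i<j\le n}$ generated by (2). A *structure* $\theta=(F,u,g,\mathcal A,\mu)$ consists of:

- a space $\mathcal A$ of latent types, and the law $\mu$ of $(X_i,A_i)$ on $\mathcal X\times\mathcal A$;
- functions $u:\mathcal X^2\to\mathbb R$ and $g:\mathcal A^2\to\mathbb R$;
- a bivariate distribution function $F$ with $F(s,t)=F(t,s)$.

For $p=(x,y)\in\mathcal X^2$ and $q=(a,b)\in\mathcal A^2$, write

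$$U(p):=\big(u(x,y),u(y,x)\big),\qquad G(q):=\big(g(a,b),g(b,a)\big).$$

The linking probability is $K(p,q):=F(U(p)+G(q))$. Let $\mathcal Z:=U(\mathcal X^2)+G(\mathcal A^2)$ be the support of $(V_{ij},V_{ji})$. We denote the partial derivatives of $F$ by $F_1,F_2$, and the matrix that swaps the two coordinates by $J$.

**Assumption 1 (Sampling and Support).** *The pairs $(X_i,A_i)$ are i.i.d. with support $\mathcal X\times\mathcal A$, where $\mathcal X$ and $\mathcal A$ are compact connected metric spaces. The shock pairs are i.i.d. across dyads and independent of all $(X_i,A_i)$.*

**Assumption 2 (Regularity).** *The functions $u$ and $g$ are continuous, and $u(x,x)=0$ for all $x$. On a neighborhood of $\mathcal Z$, $F$ is $C^3$ and $F_1+F_2>0$.*

The product support corresponds to Assumption 5 of GLX. Dependence between $X_i$ and $A_i$ is otherwise unrestricted. The condition $u(x,x)=0$ holds for distances, signed differences and their combinations. Since $\nabla F\neq0$ on $\mathcal Z$, we have $0<F<1$ there.

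A structure satisfying Assumptions 1 and 2 is *admissible*. Two structures are *equivalent* if they imply the same distribution of the data for every $n$. The remaining assumptions are imposed on the true structure only, unless stated otherwise.

Besides $V_{ij}$, we are interested in

$$S_{ij}:=V_{ij}+V_{ji},\qquad \Delta_{ij}:=V_{ij}-V_{ji},\qquad h(a,b):=g(a,a)+g(b,b)-g(a,b)-g(b,a).$$

These are the *joint surplus*, the *utility gap* and *intrinsic homophily*. The last is the total utility that types $a$ and $b$ gain from partners of their own type rather than from each other. In model (1), $h\equiv0$.

**Remark 1 (Normalizations).** The data are unchanged if utilities and shocks undergo a common positive affine map. They are also unchanged by *transposition*, which replaces $V_{ij}$ by $V_{ji}$ for all pairs at once. Knowing the sign of a single nonzero gap resolves transposition.

## 3 Identification and Estimation

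### 3.1 Identification via Compensating Variations

We first need to compare latent types across different values of the covariates. Let $K_0(a,b):=F(G(a,b))$ be the linking probability of two individuals with equal covariates.

**Assumption 3 (Distinct Types).** *The map $a\mapsto K_0(a,\cdot)$ is injective, and only finitely many homeomorphisms $\phi$ of $\mathcal A$ satisfy $K_0(\phi a,\phi b)\equiv K_0(a,b)$.*

This holds whenever $a$ is scalar and $g(a,a)$ is strictly increasing, as in (1), because $K_0(a,a)$ then determines $a$. It also holds for $g(a,b)=a_1-\|a_{-1}-b_{-1}\|$ on a cube of any dimension. It excludes continuous symmetries, such as rotations of a sphere.

**Lemma 1 (Alignment of Types).** *Let $\theta$ and $\tilde\theta$ be admissible and equivalent, and let $\theta$ satisfy Assumption 3. There is a continuous surjection $\kappa:\tilde{\mathcal A}\to\mathcal A$ such that $(X_i,\kappa\tilde A_i)$ has law $\mu$ and, for all $p,\tilde a,\tilde b$,*

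$$F\big(U(p)+G(\kappa\tilde a,\kappa\tilde b)\big)=\tilde F\big(\tilde U(p)+\tilde G(\tilde a,\tilde b)\big).\tag{4}$$

From now on, two structures are compared at types matched by $\kappa$.

Suppose for the moment that $\tilde U=\psi(U)$ and $\tilde G=\chi(G)$ for diffeomorphisms $\psi,\chi$ defined on open sets $\Omega,\Gamma\subset\mathbb R^2$. Then (4) reads $F(v+\gamma)=\tilde F(\psi(v)+\chi(\gamma))$. Fix $e\in\mathbb R^2$ and put

$$\xi(v)=D\psi(v)^{-1}e,\qquad \eta(\gamma)=D\chi(\gamma)^{-1}e.$$

Moving $v$ along $\xi$ and $\gamma$ along $-\eta$ leaves the utilities of $\tilde\theta$ unchanged, so

$$\big(\xi(v)-\eta(\gamma)\big)'\,\nabla F(v+\gamma)=0\qquad\text{for all }(v,\gamma)\in\Omega\times\Gamma.\tag{5}$$

We call a solution $(\xi,\eta)$ of (5) a *compensating pair*. It is *trivial* if $\xi$ and $\eta$ equal the same constant.

Equation (5) involves $F$ only through the *pivotal share*

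$$r:=F_1/(F_1+F_2).$$

When both utilities fall by the same small amount, $r$ is the fraction of the lost links that the first individual refuses. We call $F$ *exceptional* on an open set if, on that set,

$$\nabla r=Q(r)\,e\quad\text{for some }e\in\mathbb R^2\text{ and some polynomial }Q\text{ of degree at most }2.\tag{6}$$

Transferable utility corresponds to $r\equiv1/2$ and is exceptional. So is (3), for which $\nabla r=\lambda r(1-r)(-1,1)'$.

**Assumption 4 (No Exceptional Region).** *$F$ is not exceptional on any nonempty open subset of $\mathbb R^2$ contained in $\mathcal Z$.*

In particular, $r$ is nonconstant on each such set. Each therefore contains two points where the gradients of $F$ are linearly independent. We use this fact repeatedly.

**Lemma 2 (Compensating Pairs).** *Let Assumptions 2 and 4 hold, and let $(\xi,\eta)$ be a $C^2$ compensating pair on nonempty open sets with $\Omega+\Gamma\subset\mathcal Z$. There are open discs $\Omega'\subset\Omega$ and $\Gamma'\subset\Gamma$ on which one of the following holds:*

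*(a) the pair is trivial;*

*(b) $\xi(v)=Lv+b$ and $\eta(\gamma)=-L\gamma+b'$ with $L$ invertible, and $r$ is a ratio of affine functions on $\Omega'+\Gamma'$.*

Case (b) arises for independent uniform shocks, where $r=t/(s+t)$. It turns out not to obstruct identification.

### 3.2 Conditions for Point Identification

**Assumption 5 (Two-Sided Variation).** *(i) $G(\mathcal A^2)$ has nonempty interior in $\mathbb R^2$. (ii) So does $U(\mathcal X^2)$.*

Part (i) holds in model (1) when $\mathcal A$ is an interval. Part (ii) holds for $u(x,y)=-|x_1-y_1|+(y_2-x_2)$ on a square, under which people like partners who live nearby and are richer than themselves. No large support is required.

**Theorem 1 (Identification of Surplus and Gap).** *Let $\theta$ satisfy Assumptions 1–5.*

*(i) For every admissible equivalent structure $\tilde\theta$, there are constants $c_0\in\mathbb R$, $c_1>0$ and $c_2\neq0$ such that, at all covariates and types,*

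$$\tilde S=c_0+c_1S,\qquad\tilde\Delta=c_2\Delta,\qquad\tilde h=c_1h.$$

*(ii) If $\epsilon_{ij}$ and $\epsilon_{ji}$ are independent in both structures, then $|c_2|=c_1$. Thus $V$ is identified up to the normalizations in Remark 1.*

*(iii) If $F$ is $C^3$ on $\mathbb R^2$ with positive density, then every $(c_0,c_1,c_2)$ with $c_1>0$ and $|c_2|/c_1$ close enough to one arises from some admissible equivalent structure.*

By part (i), the network reveals intrinsic homophily up to a positive scale. Given one sign, it also reveals which member of each pair values the link more. By part (iii), the relative scale of surplus and gap requires a further restriction. Independence is one such restriction, and analyticity is another.

Call $F$ *analytic* if it is real analytic on $\mathbb R^2$ with an everywhere positive density. Call it *of logit type* if it has the form (3). In discrete choice, the family (3) is known for the invariance of achieved utility (Lindberg, Eriksson and Mattsson, 1995).

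**Lemma 3 (Exceptional Distributions).** *An analytic $F$ is exceptional on some nonempty open set if and only if it is of logit type.*

**Theorem 2 (The Logit Is the Only Exception).** *Let $\theta$ satisfy Assumptions 1–3 and 5, with $F$ analytic.*

*(i) If $F$ is not of logit type, then every admissible equivalent structure with analytic $\tilde F$ has the same $u$, $g$ and $F$, up to the normalizations in Remark 1.*

*(ii) If $F$ is of logit type, then for all small $|\tau|$ there are admissible structures $\theta_\tau$ with the same $F$, $\mu$ and linking probabilities as $\theta$, and with*

$$h_\tau(a,b)=h(a,b)+\frac1\lambda\log\Big[1+4\tau(1-\tau)\sinh^2\frac{\lambda\{g(a,b)-g(b,a)\}}2\Big].\tag{7}$$

*No two of their surplus functions are affinely related.*

Part (i) covers all nondegenerate exchangeable normal shocks, as well as independent logistic shocks. It identifies the probability $F(V_{ij},\infty)$ that $i$ would accept $j$, up to transposition, although no individual decision is observed.

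Part (ii) applies to model (1) with Gumbel shocks. There $h=0$, but by (7) the same network is generated by homophilous preferences when $\tau>0$ and by heterophilous preferences when $\tau<0$.

**Remark 2 (Discrete Covariates).** If the identity is the only symmetry in Assumption 3, the proof of Lemma 1 does not use connectedness of $\mathcal X$. Theorem 2(i) then needs Assumption 5(ii) on just one component of $\mathcal X$, which identifies $F$ and $g$. For any other $p$, (4) gives $F(U(p)+\gamma)=F(\tilde U(p)+\gamma)$ on an open set of $\gamma$, hence for all $\gamma$. A distribution function has no nonzero period, so $\tilde U(p)=U(p)$.

**Remark 3 (Purely Antisymmetric Covariates).** Assumption 5(ii) allows antisymmetric covariates alongside symmetric ones, but fails if all are antisymmetric. In that case Lemma 1 still identifies a linear index, as GLX anticipated. Let $u=w'\beta$ and $\tilde u=w'\tilde\beta$, where $\beta\ne0$ and the range of $w$ contains a neighborhood of zero. Differentiating (4) at $w=0$ gives $(F_1-F_2)\beta=(\tilde F_1-\tilde F_2)\tilde\beta$. Hence $\tilde\beta$ is proportional to $\beta$ whenever $r(G(q))\neq1/2$ for some $q$.

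### 3.3 Symmetric Pairwise Characteristics

We next turn to symmetric $u$, the main setting of GLX.

**Theorem 3 (Homophily versus Mutual Consent).** *Let $\theta$ satisfy Assumptions 1–3 and 5(i). Suppose that $u$ is symmetric and not identically zero, and that $g(a,a)$ is nonconstant.*

*(i) If $F$ is $C^3$ on $\mathbb R^2$ with positive density, then for all small $|\tau|$ there is an admissible equivalent structure with the same $u$ and with*

$$\tilde h(a,b)=h(a,b)+2\tau\{g(a,b)-g(b,a)\}^2.$$

*(ii) Restrict the true and competing structures to symmetric $u$ and independent analytic shocks. Then the unordered pairs $\{V_{ij},V_{ji}\}$, and with them $S$ and $h$, are identified up to location and scale if and only if the shocks are not Gumbel.*

With symmetric covariates, then, intrinsic homophily can be absorbed into the dependence between the two shocks. Asymmetric covariates weaken logical differencing, but by Theorem 1 they remove this ambiguity.

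### 3.4 Least Squares Estimator and Rate of Convergence

For estimation we take scalar types and allow sparsity. Each pair meets independently with known probability $\rho_n\in(0,1]$, so the linking probability is $\rho_nK$. We assume only that $m:=n\rho_n\to\infty$.

Let $\mathcal X=[0,1]^d$ and $\mathcal A=[0,1]$. Fix an integer $k>4(d+1)$, a constant $C$, and a compact interval $I$ containing $[0,1]$ in its interior. Let $\Theta$ be any set of triples $(F,u,g)$ such that:

- $F$ is a symmetric distribution function and $u(x,x)=0$;
- the $C^k$ norms of $F$ on $\mathbb R^2$, $u$ on $\mathcal X^2$ and $g$ on $I^2$ are at most $C$;
- the function $\Pi(a):=F(G(a,a))$ satisfies $\Pi'\ge1/C$ on $I$.

**Assumption 6 (Regularity for Estimation).** *The true $(F,u,g)$ lies in $\Theta$, and $\mu$ has a density bounded away from zero. The share $r$ is not a ratio of affine functions on any nonempty open subset of $\mathbb R^2$ contained in $\mathcal Z$.*

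Every analytic $F$ that is not of logit type satisfies the condition on $r$. Indeed, such a representation would extend to $\mathbb R^2$, where a bounded ratio of affine functions is constant.

Let $\Theta_n\subset\Theta$ be a smallest $m^{-1/2}$-net in the supremum norm, with $F$ compared on $[-2C,2C]^2$. The estimator $(\hat F,\hat u,\hat g,\hat A_1,\dots,\hat A_n)$ minimizes

$$\sum_{i<j}\Big[D_{ij}-\rho_nF\big(U(X_i,X_j)+G(a_i,a_j)\big)\Big]^2$$

over $(F,u,g)\in\Theta_n$ and $a_i\in[0,1]\cap m^{-1/2}\mathbb Z$. It yields $\hat V_{ij}$, $\hat S_{ij}$ and $\hat\Delta_{ij}$.

Let $\|\cdot\|_n$ denote the mean absolute value over $i\ne j$. A star denotes standardization to mean zero and mean absolute value one. We use population moments for true arrays and sample moments for estimates, with $0/0:=0$.

**Theorem 4 (Rate of Convergence).** *Let Assumptions 1–6 hold.*

*(i) The estimator satisfies*

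$$\mathbb E\Big[\|\hat S^*-S^*\|_n+\min_\pm\|\hat\Delta^*\pm\Delta^*\|_n\Big]=O\big(m^{-1/2+2(d+1)/k}\big).$$

*If every member of $\Theta$ has independent shocks, the same bound holds for $\hat V^*-V^*$, up to transposition.*

*(ii) There is $c>0$ such that, for large $n$, every estimator $\check S$ has $\mathbb E\|\check S-S^*\|_n\ge cm^{-1/2}$, even if it uses knowledge of $\theta$.*

The first step of the proof is a standard least squares bound for linking probabilities, as in Gao, Lu and Zhou (2015) and Klopp, Tsybakov and Verzelen (2017). The new steps show that splitting each probability into two utilities costs almost nothing in rate.

## 4 Conclusion

An undirected network conceals who refused each missing link, yet it identifies both sides' preferences outside an explicit family of shock distributions. Among analytic distributions, that family is exactly the logit family. Intrinsic homophily can therefore be separated from the assortativity caused by mutual consent, using either asymmetric covariates or independence of the shocks.

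Some questions remain open. Our results use additive separability between covariates and latent types within each utility, as in (1), whereas the general model of GLX does not impose it. The rate result covers only scalar types and smooth utilities. We have not derived a limit distribution or a fast algorithm.

## Appendix: Proofs

### A.1 Proof of Lemma 1

*Step 1: Coupling.* This step is a version of the uniqueness theorem for graph limits (Borgs, Chayes and Lovász, 2010).

For each $n$, couple the two structures so that they produce the same data. Let $\pi_n$ be the empirical law of $(X_i,A_i,\tilde A_i)$, and let $K_{ij},\tilde K_{ij}$ be the two linking probabilities. Hoeffding's inequality and a union bound over the $4^n$ pairs of sign vectors give

$$\sup_{f,f'\in[-1,1]^n}\Big|n^{-2}\sum_{i\ne j}(D_{ij}-K_{ij})f_if'_j\Big|\overset p\to0 .$$

The same holds for $D_{ij}-\tilde K_{ij}$, and hence for $K_{ij}-\tilde K_{ij}$. The $(X,A)$ and $(X,\tilde A)$ marginals of $\pi_n$ converge weakly in probability to $\mu$ and $\tilde\mu$.

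Choose realizations along which all these limits hold, and a subsequence along which $\pi_n$ converges weakly to some $\pi$. Then $K-\tilde K$ integrates to zero under $\pi\otimes\pi$ against every product of continuous functions. So $K=\tilde K$ on $\Sigma\times\Sigma$, where $\Sigma:=\operatorname{supp}\pi$. By compactness, $\Sigma$ projects onto both $\mathcal X\times\mathcal A$ and $\mathcal X\times\tilde{\mathcal A}$.

*Step 2: Alignment.* Let $\Sigma_x:=\{(a,\tilde a):(x,a,\tilde a)\in\Sigma\}$. Since $u(x,x)=\tilde u(x,x)=0$, we have $K_0(a,b)=\tilde K_0(\tilde a,\tilde b)$ whenever $(a,\tilde a),(b,\tilde b)\in\Sigma_x$. The set $\Sigma_x$ projects onto both type spaces. For $(a,\tilde a),(a',\tilde a')\in\Sigma_x$, Assumption 3 therefore gives

$$a=a'\iff\tilde K_0(\tilde a,\cdot)=\tilde K_0(\tilde a',\cdot).$$

Thus $\Sigma_x$ is the graph of a surjection $\kappa_x:\tilde{\mathcal A}\to\mathcal A$, and the partition of $\tilde{\mathcal A}$ into fibers does not depend on $x$. The map $(x,\tilde a)\mapsto\kappa_x\tilde a$ has a compact graph, so it is continuous.

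Fix $x_0$. Then $\kappa_x=\phi_x\circ\kappa_{x_0}$ for a homeomorphism $\phi_x$ that preserves $K_0$. The sets $\{x:\phi_x=\phi\}$ form a finite closed partition of the connected space $\mathcal X$. Hence every $\phi_x$ is the identity, and $\kappa:=\kappa_{x_0}$ has the stated properties. ∎

### A.2 Proof of Lemma 2

Put $\alpha=\xi_1-\xi_2$, $\beta=\xi_2$, $\bar\alpha=\eta_1-\eta_2$, $\bar\beta=\eta_2$ and $N(v,\gamma)=\alpha(v)-\bar\alpha(\gamma)$. Equation (5) becomes

$$N(v,\gamma)\,r(v+\gamma)+\beta(v)-\bar\beta(\gamma)=0.\tag{8}$$

Shrink $\Omega$ and $\Gamma$ to discs such that $\nabla r\ne0$ on $\Omega+\Gamma$. If $N\equiv0$, then (8) gives $\xi(v)=\eta(\gamma)$ throughout, which is (a). Otherwise shrink again so that $N$ never vanishes. Differentiating (8) in $v$ and in $\gamma$ gives

$$N\nabla r=-(r\nabla\alpha+\nabla\beta)=r\nabla\bar\alpha+\nabla\bar\beta.\tag{9}$$

*Case 1: $\nabla\alpha(v_0)$ and $\nabla\beta(v_0)$ are linearly dependent for some $v_0$.*

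By (9), $\nabla r$ is parallel to a fixed unit vector $e$ on the disc $v_0+\Gamma$. There $r(z)=R(e'z)$ with $R'\ne0$, so we may write $R'=y(R)$ with $y\in C^1$.

Let $\alpha_1,\alpha_2$ and $\beta_1,\beta_2$ be the first two derivatives of $\alpha$ and $\beta$ at $v_0$ in direction $e$. Differentiating (8) once and twice in $v$ in that direction gives

$$Ny+\alpha_1r+\beta_1=0,\qquad Nyy'+2\alpha_1y+\alpha_2r+\beta_2=0.$$

Eliminating $N$, we obtain

$$(\alpha_1r+\beta_1)\,y'(r)-2\alpha_1y(r)=\alpha_2r+\beta_2$$

on an interval of values of $r$. Since $\alpha_1r+\beta_1=-Ny\ne0$, the function $y$ is smooth. Two differentiations in $r$ give $(\alpha_1r+\beta_1)y'''=0$. So $y$ is a polynomial of degree at most two, and $\nabla r=y(r)e$ contradicts Assumption 4.

*Case 2: the matrix $T(v):=[\nabla\alpha(v),\nabla\beta(v)]$ is invertible on $\Omega$.*

Fix $v_0\in\Omega$ and $\gamma_0\in\Gamma$. For $v$ near $v_0$ and $z$ near $v_0+\gamma_0$, (9) shows that $T(v)(r(z),1)'$ and $T(v_0)(r(z),1)'$ are both parallel to $\nabla r(z)$. As $r(z)$ ranges over an interval, $T(v_0)^{-1}T(v)$ has infinitely many eigendirections. Hence $T(v)=c(v)T(v_0)$ for a scalar $c(v)$.

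By symmetry of second derivatives, $\nabla c$ is parallel to both $\nabla\alpha(v_0)$ and $\nabla\beta(v_0)$, so it vanishes. Thus $\xi$ is affine near $v_0$, with an invertible linear part $L$.

Now (9) gives $r(\nabla\alpha+\nabla\bar\alpha)+\nabla\beta+\nabla\bar\beta=0$. Varying $v$ with $\gamma$ fixed changes only $r$, so $D\eta=-L$. Finally, (8) expresses $r$ as a ratio of affine functions of $v+\gamma$. This is (b). ∎

### A.3 Proof of Theorem 1

Apply Lemma 1. For $q=(\tilde a,\tilde b)$, write $G(q)$ for $G(\kappa\tilde a,\kappa\tilde b)$. This does not change the range of $G$.

*Step 1: The two representations are locally diffeomorphic.*

Fix $p_0$. By Assumptions 4 and 5(i), there are $q_1,q_2$ such that the vectors $\nabla F(U(p_0)+G(q_j))$ are independent. Apply the inverse function theorem to the two equations (4) at $q_1$ and $q_2$. This gives $U(p)=\Phi(\tilde U(p))$ on a compact neighborhood $\mathcal N$ of $p_0$, where $\Phi$ is a $C^3$ map on an open subset of $\mathbb R^2$.

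Finitely many such neighborhoods cover $\mathcal X^2$. By Assumption 5(ii) and Baire's theorem, $U(\mathcal N)$ has nonempty interior for one of them. Put $\mathcal C:=\tilde U(\mathcal N)$.

The critical points of $\Phi$ in $\mathcal C$ have a compact image, which is null by Sard's theorem. The remaining points of $\mathcal C$ are covered by countably many closed discs $B_l$ near which $\Phi$ is a diffeomorphism. By Baire's theorem again, some $\Phi(\mathcal C\cap B_l)$ contains an open disc $\Omega$.

Let $\psi$ be the corresponding inverse of $\Phi$. For every $v\in\Omega$, some $p$ satisfies $(U(p),\tilde U(p))=(v,\psi(v))$. The same argument for $G$ gives a disc $\Gamma$ and a $C^3$ diffeomorphism $\chi$. Therefore

$$F(v+\gamma)=\tilde F(\psi(v)+\chi(\gamma))\quad\text{on }\Omega\times\Gamma.$$

*Step 2: The diffeomorphisms are affine on smaller discs.*

For each $e$, the fields $\xi_e=(D\psi)^{-1}e$ and $\eta_e=(D\chi)^{-1}e$ form a $C^2$ compensating pair. Apply Lemma 2 successively to the basis vectors $e_1,e_2$. On smaller discs,

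$$D\xi_{e_j}=L_j,\qquad\xi_{e_j}(v)-\eta_{e_j}(\gamma)=L_j(v+\gamma)+b_j,$$

where either $L_j$ is invertible, or $L_j=0$ and $b_j=0$.

Suppose that one of the matrices, say $L_1$, is invertible. Both vectors $L_jz+b_j$ are orthogonal to $\nabla F(z)$, so their determinant vanishes on an open set of $z$. Its quadratic part $\det(L_1z,L_2z)$ then vanishes identically, which forces $L_2=cL_1$ for some $c$. For $e=e_2-ce_1$, the field $\xi_e$ is therefore a nonzero constant.

Symmetry of the second derivative of $\psi^{-1}$ gives $(D\xi_{e_1})\xi_e=(D\xi_e)\xi_{e_1}$. Hence $L_1\xi_e=0$, a contradiction. So both pairs are trivial, and $D\psi=D\chi=M$ for a constant invertible matrix $M$.

*Step 3: The affine relation is global.*

Write $\psi(v)=Mv+b$ on the smaller disc, still called $\Omega$, and put $\zeta(q):=b+\tilde G(q)-MG(q)$. By (4), for every $q$,

$$F(z)=\tilde F(Mz+\zeta(q))\quad\text{for all }z\in\Omega+G(q).\tag{10}$$

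Fix $q_0$ and choose $z_1,z_2\in\Omega+G(q_0)$ with independent gradients of $F$. By (10), the map $\zeta\mapsto(\tilde F(Mz_j+\zeta))_{j=1,2}$ has an invertible derivative at $\zeta(q_0)$, so it is locally injective.

For $q$ near $q_0$, both $z_j$ lie in $\Omega+G(q)$. By (10), the map then takes the same value at $\zeta(q)$ as at $\zeta(q_0)$. Thus $\zeta$ is locally constant, and it is constant because $\tilde{\mathcal A}^2$ is connected.

We now have $\tilde G=MG+b'$ everywhere. The same argument with the roles of $U$ and $G$ exchanged shows that $\tilde U-MU$ is constant. That constant is zero because $U(x,x)=\tilde U(x,x)=0$.

Reversing the order of a pair multiplies each of $U,\tilde U,G,\tilde G$ by $J$. Hence $MJ=JM$ and $Jb'=b'$. So $M$ has eigenvectors $(1,1)'$ and $(1,-1)'$, with nonzero eigenvalues $c_1$ and $c_2$. Differentiating $F(z)=\tilde F(Mz+b')$ along $(1,1)'$ shows that $c_1>0$. This proves (i).

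*Step 4: Independent shocks.*

Write $\log F(s,t)=\ell(s)+\ell(t)$. We claim that

$$\ell''(s)+\ell''(t)\ne0\quad\text{at some interior point }(s,t)\text{ of }\mathcal Z.\tag{11}$$

Let $O$ be the union of $U(\mathcal X^2)+\Gamma$, $\Omega+G(\mathcal A^2)$ and their images under $J$. This is an open, connected, $J$-invariant subset of $\mathcal Z$.

If $\ell''(s)=-\ell''(t)$ on $O$, then $\ell''(s)$ is locally constant on $O$, hence constant. By $J$-invariance the constant is zero. Then $r$ is constant on $O$, contrary to Assumption 4. This proves (11).

Let the columns of $M^{-1}$ be $(\alpha,\beta)'$ and $(\beta,\alpha)'$. Since $\log\tilde F$ is additive, the mixed derivative of $\log F$ along these two columns vanishes on the interior of $\mathcal Z$. That derivative equals $\alpha\beta\{\ell''(s)+\ell''(t)\}$. By (11), $\alpha\beta=0$, which proves (ii).

*Step 5: Sharpness.*

Let $\Psi_\tau$ be a smooth family of diffeomorphisms of $\mathbb R^2$ that commute with $J$, with $\Psi_0$ the identity. Let $\omega$ be a smooth, symmetric, compactly supported function equal to one near $\mathcal Z$. Put

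$$F_\tau:=F+\omega\cdot(F\circ\Psi_\tau-F).\tag{12}$$

For small $|\tau|$, this function has a positive mixed derivative and equals $F$ outside a compact set. It is therefore a symmetric distribution function with positive density. Moreover, $F_\tau(\Psi_\tau^{-1}z)=F(z)$ on $\mathcal Z$.

Take $\Psi_\tau$ to be the linear map that fixes $s+t$ and multiplies $s-t$ by $1+\tau$. The utilities $\Psi_\tau^{-1}U$ and $\Psi_\tau^{-1}G$, together with $F_\tau$, give an admissible equivalent structure. Combining this with Remark 1 proves (iii). ∎

### A.4 Proofs of Lemma 3 and Theorem 2

*Proof of Lemma 3.* We have already seen that (3) implies (6).

Conversely, for analytic $F$ the share $r$ is analytic on $\mathbb R^2$ with values in $(0,1)$. So (6) extends to all of $\mathbb R^2$. Symmetry gives $r(t,s)=1-r(s,t)$, and in particular $r(s,s)=1/2$.

If $Q(1/2)e=0$, uniqueness for the differential equation along lines gives $r\equiv1/2$. Otherwise $e$ is orthogonal to $(1,1)'$, so $r=R(s-t)$ with $R'=Q(R)$ after rescaling $Q$. This solution is bounded and strictly monotone. Its two limits are therefore distinct roots of $Q$, symmetric about $1/2$. In both cases,

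$$R(\delta)=\tfrac12-\tfrac b2\tanh(\lambda\delta/2)\quad\text{for some }\lambda>0\text{ and }|b|\le1.$$

The function $F$ is constant and positive along the curve $t(\delta)=-\int_0^\delta R$, $s(\delta)=t(\delta)+\delta$. If $b<1$, then $t(\delta)\to-\infty$ as $\delta\to\infty$, so $F$ tends to zero along the curve. This is impossible.

Hence $b=1$ and $F_1/F_2=e^{-\lambda s}/e^{-\lambda t}$. Thus $F$ is constant on each level curve of $e^{-\lambda s}+e^{-\lambda t}$, which is (3). ∎

*Proof of Theorem 2(i).* By Lemma 3, Theorem 1 applies. Its proof gives $F(z)=\tilde F(Mz+b')$ on an open set, hence on $\mathbb R^2$ by analyticity.

An everywhere positive distribution function fails to tend to zero along a ray exactly when the direction of the ray lies in $[0,\infty)^2$. So $M$ maps this quadrant onto itself. Since $M$ commutes with $J$, it is a positive multiple of the identity or of $J$. ∎

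*Proof of Theorem 2(ii).* Let $\mathcal E(s,t):=(e^{-\lambda s},e^{-\lambda t})'$, so that $K=H(\mathcal E(U)'\mathcal E(G))$. Define $U_\tau$ and $G_\tau$ by

$$\mathcal E(G_\tau)=B_\tau\mathcal E(G),\qquad\mathcal E(U_\tau)=B_\tau^{-1}\mathcal E(U),\qquad B_\tau:=\begin{pmatrix}1-\tau&\tau\\ \tau&1-\tau\end{pmatrix}.$$

By compactness, the right-hand sides are positive for small $|\tau|$. Since $B_\tau$ commutes with $J$ and fixes $(1,1)'$, these maps come from continuous functions $u_\tau,g_\tau$ with $u_\tau(x,x)=0$ and $g_\tau(a,a)=g(a,a)$. Since $B_\tau$ is symmetric, $K$ is unchanged.

For pairs with equal covariates, multiplying the two coordinates of $\mathcal E(G_\tau)$ gives

$$S_\tau=S-\lambda^{-1}\log\big[1+4\tau(1-\tau)\sinh^2(\lambda\Delta/2)\big].$$

This yields (7). As the range of $(S,\Delta)$ over these pairs contains an open set, no two of the functions $S_\tau$ are affinely related. ∎

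### A.5 Proof of Theorem 3

(i) Use (12) with $\Psi_\tau(s,t)=(s,t)+\tau(s-t)^2(1,1)$. Because $u$ is symmetric, $\Psi_\tau^{-1}(U+G)=U+\tilde G$, where

$$\tilde g(a,b)=g(a,b)-\tau\{g(a,b)-g(b,a)\}^2.$$

This gives the stated $\tilde h$.

(ii) For Gumbel shocks, the construction in Theorem 2(ii) leaves a symmetric $u$ unchanged and proves non-identification.

Suppose now that the shocks are not Gumbel. Let $\ell$ be the logarithm of the marginal distribution function and put $f:=\ell'$. Then $f$ is positive and integrable at $+\infty$. It is not a multiple of an exponential function, since that is the Gumbel case.

*Step 1: The marginal distribution.* The function $\Lambda:=\tilde\ell^{-1}\circ\ell$ is increasing and analytic on $\mathbb R$. At equal types, (4) gives

$$\Lambda\big(u(p)+g(\kappa\tilde a,\kappa\tilde a)\big)=\tilde u(p)+\tilde g(\tilde a,\tilde a).$$

Both summands on the left range over nondegenerate intervals, and the right side is additive. Hence $\Lambda''=0$ on an interval, and $\Lambda$ is affine. After normalizing $\tilde\theta$, we have $\tilde\ell=\ell$, $\tilde u=u$, and $\tilde G=G$ at equal types. By (4) and analyticity, for all $q\in\tilde{\mathcal A}^2$ and all $\delta\in\mathbb R$,

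$$\ell(\delta+G_1(q))+\ell(\delta+G_2(q))=\ell(\delta+\tilde G_1(q))+\ell(\delta+\tilde G_2(q)).\tag{13}$$

*Step 2: The unordered pairs.* The set of $q$ at which $G(q)$ and $\tilde G(q)$ agree as unordered pairs is closed and nonempty. By connectedness, it suffices to show that it is open.

Suppose instead that the pairs differ at $q_n\to q$ and both equal $\{g_1,g_2\}$ at $q$, where $D:=g_2-g_1\ge0$. Since $\ell$ is strictly increasing, (13) forces one pair to be strictly nested inside the other at $q_n$. So there are nondegenerate intervals $I_n$ and $I_n'$, with $I_n$ to the left of $I_n'$, shrinking to $g_1$ and $g_2$, such that

$$\int_{I_n}f(\delta+t)\,dt=\int_{I_n'}f(\delta+t)\,dt\quad\text{for all }\delta.$$

Divide by the same identity at $\delta=0$ and let $n\to\infty$. This gives $f(\cdot+D)=cf$ for some $c>0$. Consequently,

$$\int f(\delta+t)\,k_n(t)\,dt=0\quad\text{for all }\delta,\qquad k_n:=\mathbf 1_{I_n}-c\,\mathbf 1_{I_n'-D}.\tag{14}$$

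We use the following observation. If $f,f',\dots,f^{(N-1)}$ are linearly independent, there are $N$ translates of $f$ whose Wronskian is nonzero at $g_1$. By Rolle's theorem, no nontrivial combination of these translates has $N$ zeros, counted with multiplicity, in a small fixed interval around $g_1$.

If $D=0$, then $c=1$. The functions $f$ and $f'$ are independent, so we may take $N=2$. Choose a nontrivial combination that vanishes at the right endpoint of $I_n$. Within the small interval it changes sign only there. For large $n$, its integral against $k_n$ is therefore nonzero, contradicting (14).

If $D>0$, integrability of $f$ gives $c<1$. So $k_n$ is positive on $I_n$ and nonpositive elsewhere. Also $f(s)=e^{-\lambda s}\varpi(s)$, where $\lambda=-D^{-1}\log c$ and $\varpi$ is positive, periodic and nonconstant. Such a $\varpi$ has at least three nonzero Fourier coefficients, so $f,f',f''$ are independent.

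Take $N=3$ and a nontrivial combination that vanishes at both endpoints of $I_n$. It changes sign exactly at those two points, which again contradicts (14). ∎

### A.6 Lemma 4 with Proof

The proof of Theorem 4 uses a quantitative form of Theorem 1.

**Lemma 4 (Stability).** *Let Assumptions 1–6 hold and fix $C'$. Suppose that $\tilde F,\tilde u,\tilde g$ have $C^1$ norms at most $C'$, and that $\tilde K:=\tilde F(\tilde U+\tilde G)$ satisfies $\|\tilde K-K\|_{C^1}\le\varepsilon$ on $\mathcal X^2\times\mathcal A^2$. For small $\varepsilon$, there are $\alpha,\beta=O(1)$ and $c$ such that, uniformly over covariates and types,*

$$V_{ij}=\alpha\tilde V_{ij}+\beta\tilde V_{ji}+c+O(\varepsilon).$$

*The implied constants depend only on $\theta$ and $C'$.*

*Proof. Step 1: A finite system with only trivial solutions.*

By Assumption 5 and Sard's theorem, there are discs $\Omega,\Gamma$ of values that $U,G$ attain at points where their derivatives have rank two. Shrink the discs so that some directional derivative of $r$ never vanishes on $\Omega+\Gamma$. Choose distinct $v_1,v_2\in\Omega$ and distinct $\gamma_1,\gamma_2\in\Gamma$, each pair differing in that direction.

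Given $(\eta(\gamma_1),\eta(\gamma_2))\in\mathbb R^4$, the equations (5) at $\gamma_1,\gamma_2$ determine $\xi$ on $\Omega$. The equations at $v_1,v_2$ then determine $\eta$ on $\Gamma$. Both functions are $C^2$ and depend linearly on the given vector. Each remaining equation in (5) is one linear condition on $\mathbb R^4$.

If all these conditions hold, Lemma 2 and Assumption 6 show that the pair is trivial on some $\Omega'\times\Gamma'$. It is then trivial on $\Omega\times\Gamma$, because the gradients of $F$ span $\mathbb R^2$ on each of the sets $v+\Gamma'$ and $\Omega'+\gamma$.

Finitely many linear conditions on $\mathbb R^4$ imply all the others. So there are finite sets $\{v_j\}\subset\Omega$ and $\{\gamma_l\}\subset\Gamma$, containing the four chosen points, such that

$$(\xi_j-\eta_l)'\nabla F(v_j+\gamma_l)=0\ \text{ for all }j,l\quad\Longrightarrow\quad\text{all }\xi_j\text{ and }\eta_l\text{ are equal}.\tag{15}$$

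By compactness, we may enlarge these sets so that $\{\nabla F(U(p)+\gamma_l)\}_l$ spans $\mathbb R^2$ uniformly in $p$, and $\{\nabla F(v_j+G(q))\}_j$ does so uniformly in $q$. Enlargement preserves (15).

*Step 2: Perturbation.*

Choose $p_j,q_l$ with $U(p_j)=v_j$ and $G(q_l)=\gamma_l$, at which $DU$ and $DG$ have right inverses $R_j$ and $\bar R_l$. The matrices $P_j:=D\tilde U(p_j)R_j$ and $Q_l:=D\tilde G(q_l)\bar R_l$ are bounded.

Write $\nabla F(p,q)$ and $\nabla\tilde F(p,q)$ for the gradients at the respective utilities. Comparing the derivatives of $K$ and $\tilde K$ gives, for all $p$ and $q$,

$$\nabla F(p_j,q)=P_j'\nabla\tilde F(p_j,q)+O(\varepsilon),\qquad\nabla F(p,q_l)=Q_l'\nabla\tilde F(p,q_l)+O(\varepsilon).\tag{16}$$

The spanning property and boundedness of $\nabla\tilde F$ imply that $P_j$ and $Q_l$ have bounded inverses for small $\varepsilon$. Hence

$$(P_j^{-1}-Q_l^{-1})'\,\nabla F(p_j,q_l)=O(\varepsilon).$$

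Apply the fixed linear system (15) to each column. It follows that all $P_j^{-1}$ and $Q_l^{-1}$ equal $B+O(\varepsilon)$, where $B:=Q_1^{-1}$.

For arbitrary $p$, (16) now gives $\nabla\tilde F(p,q_l)=B'\nabla F(p,q_l)+O(\varepsilon)$. Comparing the derivatives of $K$ and $\tilde K$ in $p$, we get

$$\big(DU(p)-B\,D\tilde U(p)\big)'\,\nabla F(p,q_l)=O(\varepsilon)\quad\text{for all }l.$$

By the spanning property, $DU=B\,D\tilde U+O(\varepsilon)$ uniformly. Likewise $DG=B\,D\tilde G+O(\varepsilon)$. Integrating over the cubes gives

$$U+G=B(\tilde U+\tilde G)+b+O(\varepsilon).$$

Reversing the order of the pair gives the same relation with $JBJ$ and $Jb$ in place of $B$ and $b$. The average of the two relations is the claim. ∎

### A.7 Proof of Theorem 4

We use the bound $O(\varepsilon^{-N/k})$ for the logarithm of the supremum-norm $\varepsilon$-covering number of a $C^k$ ball on an $N$-dimensional cube (van der Vaart and Wellner, 1996, Theorem 2.7.1). Put

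$$\delta:=(\log m/m)^{1/2},\qquad\delta_1:=\delta^{1-(d+1)/k},\qquad\delta_2:=\delta_1^{(k-1)/(k+2d+2)}.$$

Then $\delta_2\le\delta^{1-(3d+4)/k}=O(m^{-1/2+2(d+1)/k})$. The bounds in Steps 1–3 hold outside an event of probability $o(n^{-1/2})$. The loss is bounded, so this event is negligible.

*Step 1: Linking probabilities.*

The logarithm of the number of candidates is $O(m^{d/k}+n\log m)=O(n\log m)$. Let $t$ be this logarithm plus $n$, and let $\|\cdot\|$ be the Euclidean norm over dyads. Conditionally on the types, Bernstein's inequality and a union bound give

$$\Big|\sum_{i<j}(D_{ij}-\rho_nK_{ij})(f_{ij}-K_{ij})\Big|\lesssim\sqrt{\rho_nt}\,\|f-K\|+t$$

for all candidate probability arrays $f$, with probability at least $1-2e^{-n}$.

Some candidate lies within $O(m^{-1/2})$ of $K$ entrywise. Comparing its criterion value with that of the fitted array $\hat K$ gives

$$\|\hat K-K\|^2\lesssim n^2/m+t/\rho_n\lesssim n^2\delta^2.$$

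Define $K_{ii}$ and $\hat K_{ii}$ by the same formulas as the other entries. The full matrix $E:=\hat K-K$ then has Frobenius norm $O(n\delta)$.

*Step 2: Types.*

Both $K$ and $\hat K$ are evaluations of kernels with bounded $C^k$ norms. Expand each kernel by Taylor's theorem in its first argument $(x,a)$, on cubes of side $\delta^{1/k}$. This gives $E=E'+E''$, where $E'$ has rank $O(\delta^{-(d+1)/k})$ and $E''$ has entries $O(\delta)$.

The sum $\sum_i|E'_{ii}|$ is at most the nuclear norm of $E'$. That norm is at most the square root of the rank times the Frobenius norm. Since $E_{ii}=\hat\Pi(\hat A_i)-\Pi(A_i)$, we obtain

$$n^{-1}\sum_i|\hat\Pi(\hat A_i)-\Pi(A_i)|\lesssim\delta_1.\tag{17}$$

With exponentially high probability, any fixed neighborhood of either endpoint of $[0,1]$ contains a fixed positive fraction of the $A_i$. By (17), $\Pi(0)$ and $\Pi(1)$ therefore lie within any prescribed distance of $\hat\Pi([0,1])$ for large $n$. As $\hat\Pi'\ge1/C$ on $I$, it follows that $\Pi([0,1])\subset\hat\Pi(I)$.

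So $\sigma:=\hat\Pi^{-1}\circ\Pi$ is well defined on $[0,1]$. It is increasing, has bounded $C^k$ norm, and satisfies

$$n^{-1}\sum_i|\hat A_i-\sigma(A_i)|\lesssim\delta_1.\tag{18}$$

*Step 3: From the sample to the whole support.*

Put $\tilde F=\hat F$, $\tilde u=\hat u$ and $\tilde g(a,b)=\hat g(\sigma a,\sigma b)$. The resulting $\tilde K$ lies in a fixed $C^k$ ball on $[0,1]^{2d+2}$. Evaluated at the true types, it satisfies $\|\tilde K-K\|_n\lesssim\delta_1$ by Step 1 and (18).

Apply Hoeffding's inequality for U-statistics on an $n^{-1/2}$-net of this ball. Uniformly over the ball, the sample and population means of $|\tilde K-K|$ differ by $O(n^{-1/2+(d+1)/(2k)})=O(\delta_1)$. Since the density of $\mu$ is bounded below, $\|\tilde K-K\|_{L^1}\lesssim\delta_1$.

On an $N$-dimensional cube, the Gagliardo–Nirenberg inequality states that

$$\|f\|_{C^1}\lesssim\|f\|_{L^1}^{(k-1)/(k+N)}\,\|f\|_{C^k}^{(N+1)/(k+N)}.$$

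With $N=2d+2$, it gives $\|\tilde K-K\|_{C^1}\lesssim\delta_2$.

*Step 4: Surplus and gap.*

Lemma 4 yields

$$S=(\alpha+\beta)\tilde S+2c+O(\delta_2),\qquad\Delta=(\alpha-\beta)\tilde\Delta+O(\delta_2).$$

Both coefficients are bounded away from zero, because $S,\Delta$ are nonconstant and $\tilde S,\tilde\Delta$ are bounded. Moreover $\alpha+\beta>0$, because $g(a,a)$ and $\tilde g(a,a)$ are both strictly increasing.

By (18), the same relations hold in $\|\cdot\|_n$ with $\hat S,\hat\Delta$ in place of $\tilde S,\tilde\Delta$. The sample means and mean absolute deviations of the true arrays differ from their population values by $O(n^{-1/2})$ in expectation. Standardizing proves the first claim of (i).

*Step 5: Independent shocks.*

Let $B$ have columns $(\alpha,\beta)'$ and $(\beta,\alpha)'$. Since $F$ is bounded away from zero on $\mathcal Z$, Steps 3 and 4 give

$$\log F(z)=\log\hat F\big(B^{-1}(z-(c,c)')\big)+O(\delta_2)\quad\text{on }\mathcal Z.$$

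At the point in (11), take a mixed second difference along the two columns of $B$, with a small fixed step. The first term on the right contributes zero, because $\log\hat F$ is additive. The left side gives $\alpha\beta$ times a quantity bounded away from zero.

Thus $\alpha\beta=O(\delta_2)$. Since $\alpha+\beta$ is positive and bounded away from zero, one of the two coefficients is $O(\delta_2)$ and the other is positive. Lemma 4 and (18) now give the claim for $V$.

*Step 6: Lower bound.*

Consider the pair $(1,2)$, and reveal $\theta$ and every latent type except $A_1$. At $A_1=A_2=a$, we have $\partial S_{12}/\partial A_1=\frac{d}{da}g(a,a)>0$. So this derivative is bounded below on a fixed open box of values of $(A_1,A_2)$.

Within the box, compare $A_1=a$ with $A_1=a+m^{-1/2}$. The two values of $S^*_{12}$ differ by at least a constant times $m^{-1/2}$. Since $K$ is Lipschitz and bounded away from zero and one, the Kullback–Leibler divergence between the two laws of the network is $O(n\rho_n/m)=O(1)$.

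By the Bretagnolle–Huber inequality $\int\min(dP,dQ)\ge\frac12e^{-\mathrm{KL}(P,Q)}$, the two conditional risks of any estimator sum to at least a constant times $m^{-1/2}$. Integrate over the box, using the lower bound on the density of $\mu$. This gives

$$\mathbb E|\check S_{12}-S_{12}^*|\ge cm^{-1/2}.$$

The same bound holds for every pair, which proves (ii). ∎
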